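# The cost of fermionic anti-coalescence with many photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons that are antisymmetric in an unobserved degree of freedom avoid each other as fermions do, an effect already seen with one down-converted pair. We determine what this behavior costs for $N$ photons, counting the single-photon sources and heralding clicks that must be added to arbitrary Gaussian optics. The cost is $(1+o(1))N^2$, and with any fixed fraction fewer the fermionic part of the state is only $O(1/N)$. If antisymmetry is required only in coincidence, Gaussian light alone suffices exactly when $N\le4$, and the cost remains of order $N^2$.

## 1. Introduction

The state of several photons is symmetric under exchange, but one degree of freedom can be antisymmetric if another is antisymmetric too. An observer who resolves only the first then sees Hong–Ou–Mandel coalescence [1] turn into its opposite. Adenier, Bergli, Thörn and Vistnes [2] observed this with collinear pairs from a temperature-detuned crystal: the two photons left a polarizing beam splitter by different outputs, almost regardless of the wave plate in front of it. The compensating degree of freedom, left open in Ref. [2], is the frequency [3,4]. No single-photon source or heralding was needed.

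With $N$ photons, the same behavior calls for the totally antisymmetric state, or supersinglet [5], which reproduces fermionic statistics in any interferometer [6] and has yet to be realized [7]. It can be distilled with nondemolition measurements, or for $N=3$ postselected from one pair and one photon [8]. Chin [9] heralds it from $N^2$ single photons with $N(N-1)$ photon subtractions. Counting occupied modes shows that exact heralding in passive optics needs $N^2$ input photons [10, Appendix H], and a similar count underlies the symplectic rank [11]. These counts fail once the output is postselected, as it is in down-conversion experiments: an antisymmetric pair occupies four modes and needs no herald. For pair sources used in coincidence [12], the no-go theorems that we know of concern GHZ states [13].

The results reported here allow any Gaussian source together with postselection of the output. We show that the minimal number of sources and clicks jumps from zero for two photons to at least $N^2-1$ for $N\ge3$. We attain this bound to leading order, which halves the cost of Ref. [9], and we show that the threshold at $N^2$ survives any fixed loss of fidelity. We then treat the more permissive postselection on coincidences, where three and four photons are also free, five are not, and the cost is again quadratic.

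## 2. Optical setup

The output consists of $N$ ports, indexed by $i$. Each photon also carries a label $\alpha$, which can take any finite number of values. Interferometers act on the ports and leave the labels alone. In Ref. [2], the ports are the two polarizations and the label is the frequency.

A *setup* is any finite network of Gaussian states, Gaussian unitaries, losses, homodyne or heterodyne measurements, Fock-state sources and absorbing photon detectors, with feed-forward. A detector may cover several modes and may resolve the photon number. The *cost* $k$ is the number of Fock-state sources plus the number of heralding detectors that fire, maximized over the accepted runs. Gaussian elements, dark detectors and the final detection of the $N$ output photons are free. Any nonzero success probability is allowed.

We consider two ways of accepting the output. With postselection on the *photon number*, we keep the events with $N$ photons in total. This commutes with any later interferometer, so the photons can be used as fermions. With postselection on *coincidences*, we keep only the events with one photon in each port. This discards more, but the state can then be probed only port by port.

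## 3. Conditional states

We write a state as $F(\hat a^\dagger)|0\rangle$, where $F$ is a function of the matrix $x=(x_{i\alpha})$. Creation operators multiply by $x_{i\alpha}$, and annihilation operators differentiate. We write $F_n$ for the part of degree $n$, and $\partial_Y$ for the derivative along a matrix $Y$.

### 3.1 Anti-coalescence and antisymmetry

We say that $N$ photons anti-coalesce if no two of them ever share a port, whatever $N$-port interferometer $U$ is applied. Taking $U=1$ shows that the state has the form

$$D(x)=\sum A_{\alpha_1\dots\alpha_N}\,x_{1\alpha_1}\cdots x_{N\alpha_N}. \tag{1}$$

A balanced beam splitter on two ports makes the part of $A$ that is symmetric in the two corresponding indices coalesce. Hence $A$ is totally antisymmetric, and $D$ is a combination of the $N\times N$ minors of $x$. Conversely, any such combination obeys

$$D(Ux)=\det U\;D(x), \tag{2}$$

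and therefore anti-coalesces. We call this space $\mathcal A$. With $N$ labels it is spanned by the supersinglet $\det x$. The *fermionic fraction* $f$ of an $N$-photon state is its weight in $\mathcal A$.

### 3.2 Gaussian light and heralding

The output of a setup of cost $k$ is a mixture of pure states of the standard polynomial-times-Gaussian form [14],

$$F(x)=G(Lx)\,\exp\!\big[\tfrac12B(x,x)+l(x)\big]. \tag{3}$$

Here $G$ is a polynomial, $L$ is a linear map of rank at most $k$, $B$ is a symmetric bilinear form, and $l$ is a linear form.

To see this, fix the measurement record, which fixes the feed-forward. Replace each Fock source by a heralded two-mode squeezed vacuum, purify all mixed states and losses, and postpone the photon detections. Resolve the discarded modes in coherent states. These projections and the Gaussian measurements leave a Gaussian function $e^{Q(x,y)}$, where $y$ denotes the modes facing the photon detectors.

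The projector on $n$ photons in one detector is proportional to an average, over $u$, of projectors on $(u\cdot\hat a^\dagger)^n|0\rangle$. A detector without number resolution sums these over $n\ge1$. Each pure component is therefore

$$\prod_{d}(u_d\cdot\partial_y)^{n_d}\,e^{Q(x,y)}\Big|_{y=0},$$

with at most $k$ factors. This is $e^{Q(x,0)}$ times a polynomial in the affine functions $u_d\cdot\partial_yQ(x,0)$, which proves Eq. (3).

Let $K$ be the space of matrices $Y$ with $LY=0$ and $l(Y)=0$. Then

$$\operatorname{codim}K\le k+1,\qquad \partial_YF=B(Y,x)\,F\quad(Y\in K). \tag{4}$$

All our lower bounds follow from Eq. (4). It is enough to prove them for the pure components, since $f$ is an average over these.

## 4. Postselection on the photon number

Let $k_N$ be the least cost of a setup whose $N$-photon output has $f=1$. The Gaussian state $\exp(\epsilon\det x)$ shows that $k_2=0$, which is the ideal version of the experiment of Ref. [2]. For every $N\ge3$ we will show that

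$$N^2-1\;\le\;k_N\;\le\;N^2+O(N\log^4N). \tag{5}$$

We will also show that any setup with $k+1<N^2$ obeys

$$f\;\le\;\frac{3}{(N-1)\,\mu^2},\qquad \mu=1-\frac{k+1}{N^2}, \tag{6}$$

whatever the number of labels. Any fixed fraction $f>0$ thus already costs $N^2-O(N^{3/2})$.

### 4.1 Perfect anti-coalescence

Suppose that $F_N=D$ is a nonzero element of $\mathcal A$, with $N\ge3$. The part of degree $N-1$ of Eq. (4) reads

$$\partial_YF_N=B(Y,x)\,F_{N-2}\qquad(Y\in K). \tag{7}$$

Assume that $\partial_YD\neq0$, and substitute $Ux$ for $x$, with $U$ generic. By Eq. (2), the left side has degree at most one in each row of $x$. The factor $B(Y,Ux)$ has degree exactly one in every row. Since degrees add under multiplication, $F_{N-2}$ must be a nonzero constant, which is impossible for $N\ge3$. Hence $\partial_YD=0$ for all $Y\in K$.

Now choose $N$ labels whose minor occurs in $D$, and let $Y\in K$ be supported on these columns. Setting the other columns of $x$ to zero gives $\partial_Y\det x=0$. The cofactors of $x$ are linearly independent, so $Y=0$. Thus $K$ has codimension at least $N^2$, which proves the lower bound in Eq. (5).

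### 4.2 Imperfect anti-coalescence

Let $\psi$ be the normalized state $F_N$. Summing $\partial_Y^\dagger\partial_Y$ over an orthonormal basis of $K$ gives the operator $n_K$ that counts the photons in the corresponding modes. Equation (7) gives

$$n_K\psi=C^\dagger\varphi, \tag{8}$$

where $C^\dagger$ is a quadratic form in the creation operators and $\varphi\propto F_{N-2}$. The other photons are counted by $n_P=N-n_K=\sum_{s=1}^NP^{(s)}$, where $P$ is a single-photon projector of rank at most $k+1$. We will see that the state (8) has little overlap with $\mathcal A$, while the Pauli principle keeps the states of $\mathcal A$ from fitting into the range of $P$.

In first quantization, a normalized $D\in\mathcal A$ is the product of the antisymmetric state of the $N$ ports and an antisymmetric state $A$ of the labels. Its reduced states, of unit trace, are

$$\rho_1=\frac{\mathbb 1}{N}\otimes\sigma_1,\qquad \rho_2=\frac{\mathbb 1-X}{N(N-1)}\otimes\sigma_2. \tag{9}$$

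Here $X$ exchanges the ports of two photons, and $\sigma_1,\sigma_2$ are the reduced states of $A$. Yang's theorem [15] states that $\|\sigma_2\|\le1/(N-1)$ for any antisymmetric $N$-particle state.

Put $\chi=C^\dagger|0\rangle$. Equation (9) gives

$$\|CD\|^2=\binom N2\langle\chi|\rho_2|\chi\rangle\le\frac{\|\chi\|^2}{N-1}.$$

Normal ordering expresses $CC^\dagger$ as $\|\chi\|^2$ plus positive operators. Hence $\|\chi\|\,\|\varphi\|\le\|C^\dagger\varphi\|\le N$, the first step being Bombieri's inequality [16]. Therefore

$$|\langle D|n_K|\psi\rangle|=|\langle CD|\varphi\rangle|\le\frac{N}{\sqrt{N-1}}. \tag{10}$$

Next we average $P$ over the ports. Define

$$\bar P=\frac1N\operatorname{Tr}_{\rm ports}P,\qquad \bar n=\sum_s(\mathbb 1\otimes\bar P)^{(s)}.$$

The operator $\bar n$ preserves $\mathcal A$, where it acts as a fermionic one-body operator. Its eigenvalues there are at most $\operatorname{Tr}\bar P\le(k+1)/N$, so that $N-\bar n\ge N\mu$ on $\mathcal A$.

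Write $R=P-\mathbb 1\otimes\bar P=\sum_{ij}|i\rangle\langle j|\otimes R_{ij}$. Since $R$ has zero partial trace over the ports, Eq. (9) gives

$$\begin{aligned}\|(n_P-\bar n)D\|^2&=N\operatorname{Tr}\rho_1R^2+N(N-1)\operatorname{Tr}\rho_2(R\otimes R)\\&=\sum_{ij}\operatorname{Tr}\sigma_1R_{ij}R_{ij}^\dagger-\sum_{ij}\operatorname{Tr}\sigma_2(R_{ij}\otimes R_{ij}^\dagger).\end{aligned}$$

By the Cauchy–Schwarz inequality, each term of the second sum is bounded in modulus by the corresponding term of the first. Moreover, $P^2=P$ implies $\sum_{ij}R_{ij}R_{ij}^\dagger=N(\bar P-\bar P^2)\le N/4$. Thus

$$\|(n_P-\bar n)D\|\le\sqrt{N/2}. \tag{11}$$

Finally, let $D_0$ be the projection of $\psi$ on $\mathcal A$, so that $\|D_0\|^2=f$. The vector $D_1=(N-\bar n)^{-1}D_0$ lies in $\mathcal A$ and has norm at most $\sqrt f/(N\mu)$. Using $N-\bar n=n_K+(n_P-\bar n)$ with Eqs. (10) and (11), we find

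$$f=\langle D_1|N-\bar n|\psi\rangle\le\frac{\sqrt f}{\mu}\left(\frac1{\sqrt{N-1}}+\frac1{\sqrt{2N}}\right).$$

Since $(1+1/\sqrt2)^2<3$, this proves Eq. (6).

### 4.3 An asymptotically optimal source

To reach the upper bound in Eq. (5), we antisymmetrize short binary strings, which is cheap. We then convert each string into the label of one photon, using about one click per output mode.

Consider first the conversion of a register of $r$ qubits, each stored as zero or one photon in a mode. Take $2^r$ output modes $x_s$ and $2^r$ heralding modes $z_s$, indexed by $s\in\{\pm1\}^r$, together with $r$ auxiliary modes $\theta_t$. The Gaussian function

$$\exp\Big[\epsilon\sum_sz_s(1+x_s+s\cdot\theta)\Big]$$

is normalizable for small $\epsilon$. Detecting one photon in each $z_s$ costs $2^r$ clicks and leaves

$$W=\prod_s(1+x_s+s\cdot\theta). \tag{12}$$

We project the $t$-th qubit and the mode $\theta_t$ on a two-mode squeezed vacuum, which takes a squeezer and two dark detectors. If the occupied qubits form the set $J$, this extracts the coefficient of $\theta^J=\prod_{t\in J}\theta_t$ in $W$, up to a nonzero factor. We may therefore compute with $\theta_t^2=0$, in which case

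$$(s\cdot\theta)^j=j!\sum_{|J|=j}s^J\theta^J.$$

Because $\sum_ss^J=0$ for $J\ne\emptyset$, we have $\sum_s\log(1+s\cdot\theta)=0$. It follows that

$$W=\prod_s\Big(1+\frac{x_s}{1+s\cdot\theta}\Big)=1+\sum_J(-1)^{|J|}|J|!\;\theta^J\sum_ss^Jx_s+O(x^2). \tag{13}$$

The empty register thus gives $1+O(x)$. Each of the $2^r-1$ other strings gives, to lowest order, one photon, and the modes $\sum_ss^Jx_s$ of these photons are mutually orthogonal.

Now write $N=\sum_b(2^{r_b}-1)$. Subtracting the largest possible term each time uses $O(\log N)$ terms. We give every port one register of $r_b$ qubits for each $b$, which makes $\nu=O(\log^2N)$ qubits per port. There are exactly $N$ strings $c_1<\dots<c_N$ in which just one register is nonempty. By Eq. (13), the string $c_\alpha$ in port $i$ is converted into $\xi_\alpha(x_i)$ plus terms of higher degree, where the $\xi_\alpha$ are nonzero orthogonal linear forms. The conversion costs $N+O(\log N)$ clicks per port.

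It remains to prepare $\sum_\sigma\operatorname{sgn}\sigma\,|c_{\sigma(1)}\rangle\cdots|c_{\sigma(N)}\rangle$. We use a sorting network, following the idea of Berry *et al.* [17]. Starting from the uniform superposition of all lists of $N$ strings, we run Batcher's network of $O(N\log^2N)$ comparators [18] reversibly and attach a minus sign to each exchange. We test whether the sorted list is $(c_1,\dots,c_N)$, keep only that outcome, and undo the sorting. This takes $O(\nu N\log^2N)$ qubits and gates.

With dual-rail qubits, each qubit costs one source, and an exact heralded controlled-sign gate costs two sources and two clicks [19]. Projecting the logical-zero rail on the coherent state of amplitude one, which has equal overlaps with zero and one photon, gives the encoding used above at no cost. The output is

$$F=\det\big[\xi_\alpha(x_i)\big]+\text{terms of degree greater than }N, \tag{14}$$

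and the total cost is $N^2+O(N\log^4N)$. This completes the proof of Eq. (5).

## 5. Postselection on coincidences

Let $k_N^{\rm c}$ be the least cost of a setup whose output, restricted to one photon per port, is a nonzero state supported in $\mathcal A$. Clearly $k_N^{\rm c}\le k_N$. The arguments of Section 4 no longer apply, because the terms with several photons in a port are now arbitrary. We will show that

$$k_N^{\rm c}=0\iff N\le4,\qquad\text{and}\qquad k_N^{\rm c}\ge\frac{N^2}{96}-2N\quad\text{for all }N. \tag{15}$$

If the setup uses only $n$ single photons, vacuum and passive linear optics, we will show that

$$n\ge\big\lfloor(N+1)^2/4\big\rfloor. \tag{16}$$

### 5.1 A constraint on the coincidence amplitudes

For the lower bounds, we keep $N$ labels whose minor occurs in the output and set the other variables to zero, which preserves Eq. (3). Let $V=\mathbb C^N$. We write $Y_i\in V$ for the $i$-th row of $Y$, and $[u]_i$ for the matrix whose only nonzero row is $u$, in position $i$. Up to normalization, the coincidence amplitude is then

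$$\partial_{[u_1]_1}\cdots\partial_{[u_N]_N}F(0)=u_1\wedge\dots\wedge u_N. \tag{17}$$

Let $S$ be a set of $s\ge1$ ports. Take $Y^1,\dots,Y^s\in K$ with vanishing rows outside $S$, and a vector $u_j\in V$ for each $j\notin S$. Suppose that, for all $a$ and $b$,

$$B(Y^a,[u_j]_j)=0\qquad(j\notin S), \tag{18}$$

$$B(Y^a,[Y^b_i]_i)=B(Y^b,[Y^a_i]_i)\qquad(i\in S). \tag{19}$$

We claim that

$$\Theta\wedge\bigwedge_{j\notin S}u_j=0,\qquad\text{where}\quad\Theta=\sum_\sigma\operatorname{sgn}\sigma\bigwedge_{i\in S}Y_i^{\sigma(i)} \tag{20}$$

and $\sigma$ runs over the bijections from $S$ to $\{1,\dots,s\}$.

To prove this, number the ports so that $S=\{1,\dots,s\}$, and evaluate in two ways

$$\Delta=\sum_\sigma\operatorname{sgn}\sigma\;\partial_{Y^{\sigma(1)}}\prod_{i=2}^s\partial_{[Y_i^{\sigma(i)}]_i}\prod_{j\notin S}\partial_{[u_j]_j}\,F(0).$$

First, split $Y^{\sigma(1)}$ into its rows. The contribution of a row $i\ge2$ is symmetric under the exchange of $\sigma(1)$ and $\sigma(i)$, so it cancels in the sum. By Eq. (17), what remains is the left side of Eq. (20).

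Second, use Eq. (4) to replace $\partial_{Y^{\sigma(1)}}F$ by $B(Y^{\sigma(1)},x)F$. At $x=0$, exactly one of the other derivatives must act on the linear factor. A derivative from $j\notin S$ gives zero by Eq. (18). A derivative from $i\in S$ gives, by Eq. (19), a term symmetric in $\sigma(1)$ and $\sigma(i)$, which cancels. Hence $\Delta=0$, as claimed.

### 5.2 Gaussian light alone

Let $\Omega$ be the standard symplectic form on $\mathbb C^4$, and put $\Omega_{ij}=\Omega(x_i,x_j)$. Six pair sources, one for each pair of ports, produce $\exp(\epsilon q)$ with

$$q=\Omega_{12}+\Omega_{34}-\Omega_{13}+\Omega_{24}+\Omega_{14}+\Omega_{23}. \tag{21}$$

The coincidence term is proportional to $\Omega_{12}\Omega_{34}-\Omega_{13}\Omega_{24}+\Omega_{14}\Omega_{23}$. This is the Pfaffian of $(\Omega_{ij})$, which equals $\det x$. Four photons therefore need no herald.

For three photons, replace $x_4$ by a fixed nonzero vector $e$, so that three of the pair sources become coherent beams. The coincidence term of $\exp(q-\Omega_{14}\Omega_{24})$ is $\det(x_1,x_2,x_3,e)$, because the added term cancels $\Omega_{14}\Omega_{24}\Omega_{34}$. Rescaling $x$ makes this state normalizable.

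Now suppose that $k=0$ and $N\ge5$. Write $\omega_{ij}(u,v)=B([u]_i,[v]_j)$, and let $H_i=\{v:l([v]_i)=0\}$. Each $H_i$ has codimension at most one in $V$, and $[v]_i\in K$ for $v\in H_i$.

We first apply Eq. (20) with $S=\{i\}$ and a nonzero $v\in H_i$. This is an expansion at a single port, of the kind used for GHZ states in Ref. [13]. It says that the $N-1$ kernels of the forms $\omega_{ij}(v,\cdot)$, $j\neq i$, have no linearly independent representatives in $V/\mathbb Cv$.

By Rado's theorem [20], a family of subspaces has independent representatives if and only if any $t$ of them span at least $t$ dimensions. Our subspaces have dimension at least $N-2$ in a space of dimension $N-1$, so they must all equal one hyperplane. The forms $\omega_{ij}(v,\cdot)$ are thus nonzero, mutually proportional, and zero on $v$. Injective linear maps that are proportional at every point are proportional, so the ratios do not depend on $v\in H_i$.

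For $v\in H_1\cap H_2$, the form $\omega_{12}(v,\cdot)+\omega_{12}(\cdot,v)$ vanishes on $H_1+H_2$, since $\omega_{12}$ is alternating on both $H_1$ and $H_2$. If $H_1+H_2=V$, this form is zero. Otherwise $H_1=H_2$ is a hyperplane, and one further linear condition on $v$ makes it zero. In either case there is a subspace $H\subset H_1\cap H_2$, of dimension at least $N-2\ge3$, on which

$$\omega_{12}(v,\cdot)=-\omega_{12}(\cdot,v)=:\Omega_v,\qquad\omega_{1j}(v,\cdot)=c_j\Omega_v,\qquad\omega_{2j}(v,\cdot)=d_j\Omega_v\quad(j\ge3).$$

The constants $c_j,d_j$ are nonzero, and we put $r_j=c_j/d_j$.

Since $\dim H\ge3$, we can choose independent $v,v'\in H$ with $\Omega_v(v')=0$. The forms $\Omega_v$ and $\Omega_{v'}$ are independent, and both vanish on $v$ and $v'$. For distinct $j,j'\ge3$, take $S=\{1,2\}$, and let the nonzero rows of the two matrices be

$$Y^1=(v,-r_jv),\qquad Y^2=(v',-r_{j'}v').$$

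Equation (19) holds, because $\omega_{11}$ and $\omega_{22}$ are symmetric and $\omega_{12}$ vanishes on the span of $v,v'$. At a port $t\geq3$, Eq. (18) reads

$$(c_t-r_jd_t)\,\Omega_v(u_t)=0,\qquad(c_t-r_{j'}d_t)\,\Omega_{v'}(u_t)=0.$$

We can therefore take $u_j$ and $u_{j'}$ dual to $\Omega_v$ and $\Omega_{v'}$. We let the other $N-4$ vectors complete $v,v'$ to a basis of the common kernel of these two forms. Together with $v$ and $v'$, the vectors $u_t$ then form a basis of $V$.

Since $\Theta=-(r_j+r_{j'})\,v\wedge v'$, Eq. (20) forces $r_j+r_{j'}=0$. But the three nonzero numbers $r_3,r_4,r_5$ cannot be pairwise opposite. This contradiction proves the first part of Eq. (15). It resembles Pólya's obstruction to turning a $3\times3$ permanent into a determinant by changing signs [21].

### 5.3 Single photons in passive optics

For the quadratic bounds we need a criterion for $\Theta\ne0$. Consider finitely many matrices $Y^t$ and a linear map $w$ defined on $V$. Suppose that the ports of $S$ can be ordered so that the $j$-th port, say $i$, satisfies

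$$\dim\operatorname{span}_t\{w(Y^t_i)\}\ge2j-1. \tag{22}$$

Then some choice of $s$ among these matrices gives $w(\Theta)\neq0$, where $w$ acts on each factor.

This is a case of the Lefschetz property of exterior algebras. Introduce anticommuting symbols $\eta_t$, and put $Z_i=\sum_t\eta_t\wedge w(Y_i^t)$. If the dimension in Eq. (22) is $\ell$, then $Z_i=\sum_{c=1}^\ell g_c\wedge g'_c$ with $2\ell$ independent vectors. Extend these to a basis, declare it orthonormal, and let $M$ be multiplication by $Z_i$. The operator $M^\dagger M-MM^\dagger$ multiplies a basis monomial by $\ell$ minus the number of its factors among the $g_c,g'_c$. Hence $M$ is injective in degrees below $\ell$.

The product of the first $j-1$ forms $Z_i$ has degree $2j-2<\ell$, so induction gives $\prod_{i\in S}Z_i\neq0$. The coefficients of the $\eta$-monomials in this product are, up to sign, the multivectors $w(\Theta)$. This proves the criterion.

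With $n$ single photons and passive optics, $F$ is a polynomial in $n$ linear forms. We can take $B=0$ and $\operatorname{codim}K\le n$, and Eqs. (18) and (19) hold automatically. Since any nonzero $\Theta$ can be completed to a nonzero $N$-vector, Eq. (20) forces $\Theta=0$.

Let $K^S$ be the subspace of $K$ supported on $S$. Applying the criterion to a basis of $K^S$, with $w=1$, shows that for some $i\in S$ the map $Y\mapsto Y_i$ has rank at most $2s-2$ on $K^S$. Removing such ports one at a time gives

$$N^2-n\le\dim K\le\sum_{s=1}^N\min(N,2s-2),$$

which is Eq. (16).

### 5.4 Arbitrary setups

When $B\neq0$, we must arrange Eqs. (18) and (19) while retaining enough freedom to violate Eq. (20). We first take $N=2p$, and fix an integer $1\le m\le p$.

Split $V$ into planes $E_1,\dots,E_p$, and choose nonzero vectors $e_b\in E_b$. Assign to each port $j$ the subspace

$$U_j=\begin{cases}\operatorname{span}(e_1,\dots,e_m),&j\le m,\\ \operatorname{span}(e_{j-m},\dots,e_j),&m<j\le p,\\ E_{j-p},&j>p.\end{cases}$$

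Let $K_1$ consist of the $Y\in K$ that are supported on the first $m$ ports and satisfy $B(Y,[u]_j)=0$ for every $j$ and every $u\in U_j$. The dimensions of the $U_j$ sum to at most $p(m+3)$, so

$$\dim K_1\ge2pm-(k+1)-p(m+3)=p(m-3)-k-1. \tag{23}$$

We will show that $\dim K_1\le6m^2$.

We construct a chain $K_1\supset K_2\supset\cdots$ as follows. Let $S_t$ be the set of ports on which $K_t$ does not vanish identically. If $K_t\ne0$, choose $Y^t\in K_t$ with $Y^t_i\ne0$ for every $i\in S_t$, and for each such $i$ select a plane in which $Y_i^t$ has a nonzero component. Define $K_{t+1}\subset K_t$ by requiring, for each $i\in S_t$, that $Y_i$ have no component in the selected plane and that

$$B(Y,[Y^t_i]_i)=B(Y^t,[Y_i]_i).$$

These are at most $3m$ linear conditions, and they exclude $Y^t$. The chain therefore reaches $K_{\tau+1}=0$ after some number $\tau$ of steps, with $\dim K_1\le3m\tau$. Any two of the $Y^t$ satisfy Eq. (19) at every port, because both sides vanish at ports outside the support of the earlier matrix.

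Suppose that $\tau\ge2m$. Let $t_0$ be the first minimizer of $t+2|S_t|$ over $1\le t\le\tau+1$. The value at $t=1$ is at most $2m+1$, and the value at $t=\tau+1$ is at least $2m+1$. Hence $t_0\le\tau$, and $S=S_{t_0}$ is not empty.

For $i\in S$, let $\ell_i$ be the number of times $t\ge t_0$ for which $i\in S_t$. By minimality, for $t_0+r\le\tau+1$ the number of ports with $\ell_i\le r$ is

$$|S_{t_0}|-|S_{t_0+r}|\le r/2.$$

The $j$-th smallest of the $\ell_i$ is therefore at least $2j$.

Choose on each plane $E_b$ a linear form $w_b$ that is nonzero on $e_b$ and on all the nonzero components of the $Y^t_i$ in that plane. Together these define a map $w:V\to\mathbb C^p$. For $i\in S$, the $\ell_i$ vectors $w(Y_i^t)$ with $t\ge t_0$ and $i\in S_t$ are independent, since each has a nonzero coordinate on which all later ones vanish.

Equation (22) thus holds. Some $s=|S|$ of the matrices $Y^t$ with $t\ge t_0$, all of which are supported on $S$, give $w(\Theta)\neq0$. Let $I\subset\{1,\dots,p\}$ be a set of $s$ coordinates on which $w(\Theta)$ has a nonzero component.

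It remains to choose the $u_j$. For port $p+b$, take a nonzero vector of $\ker w_b\subset E_b$. These $p$ vectors span $\ker w$. Next, match $\{1,\dots,p\}\setminus S$ with $\{1,\dots,p\}\setminus I$ in increasing order, and put $u_j=e_b$ when $j$ is matched with $b$. If these are the $t$-th elements of their sets, then $t\le b\le t+s$. For $j>m$ we have $j=t+s$, while for $j\le m$ we have $t\le m-s$. In both cases $u_j\in U_j$, so Eq. (18) holds.

The vectors $w(e_b)$ with $b\notin I$ supply exactly the coordinates missing from $I$. Hence $\Theta\wedge\bigwedge_{j\notin S}u_j\neq0$, contradicting Eq. (20). We conclude that $\tau<2m$, and therefore $\dim K_1\le6m^2$.

The bound in Eq. (15) is trivial for $N\le192$. For larger even $N$, take $m$ to be the integer nearest to $p/12$. Equation (23) then gives

$$k\ge pm-6m^2-3p-1\ge\frac{N^2}{96}-\frac{3N}{2}-\frac52.$$

For odd $N$, detecting the last photon with a fixed label costs one click and leaves the supersinglet of $N-1$ photons. In both cases $k\ge N^2/96-2N$, which completes the proof of Eq. (15).

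## 6. Conclusion

The fermionic behavior observed in Ref. [2] comes for free only for a pair. Making $N$ photons anti-coalesce in every interferometer takes $(1+o(1))N^2$ sources and clicks, and below this threshold the fermionic fraction tends to zero. Postselection on coincidences extends the free cases to three and four photons, but no further, and leaves the quadratic growth intact. Equation (21) gives a concrete design for a four-photon supersinglet from pair sources alone.

These results have limits. We have not optimized success probabilities, which are very small for the source of Section 4.3, and that source improves on Ref. [9] only for large $N$. Equation (6) bounds the weight of the fully antisymmetric state, and does not determine the cost of a fixed two-photon visibility. The bounds of Section 5 concern exact states. Their extension to approximate states, and the best constant in Eq. (15), remain open.
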